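\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title{\Large\bf Electoral Equilibria under Convex and Concave Scoring Rules: Beyond Uniform Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positions taken by $m$ candidates in Hotelling's model when the election is held under a scoring rule. For uniformly distributed voters, Cahan, McCabe-Dansted and Slinko showed that a convex rule with a nonconvergent equilibrium must be a truncated Borda rule $(r-1,\ldots,1,0,\ldots,0)$ with $m\ge 2r$. We remove the assumption of uniformity and find the exact range of $m$. A convex rule other than Borda has an equilibrium for some atomless distribution of voters if and only if it is a truncated Borda rule with $m=2r$ or $m\ge 3r-1$. If the distribution must also have full support, the condition is that $m-2r$ be a sum of copies of $r-1$ and $r$. The uniform distribution realises all of the latter cases, and for it we describe every equilibrium. We also prove that concave rules have no nonconvergent equilibria under any atomless distribution with full support, which answers a question of the same authors.
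\end{abstract}

\section{Introduction}

In the model of Hotelling \cite{hotelling}, given its political reading by Downs \cite{downs}, voters are spread along an interval and prefer candidates whose positions are near their own. Each candidate chooses a position so as to collect as much support as possible. Whether this competition has a stable outcome, and whether voters are then offered distinct policies, depends on how support is counted.

A scoring rule counts it by awarding $s_k$ points for every $k$th place on a ballot. Cox \cite{cox1} determined, for every such rule and every atomless distribution of voters, the convergent Nash equilibria (CNE), in which all candidates stand at one point. Nonconvergent Nash equilibria (NCNE) were taken up by Cahan, McCabe-Dansted and Slinko \cite{cms}, who assume that voters are uniformly distributed. Their main theorem concerns convex rules, those for which $s_k-s_{k+1}$ is nonincreasing in $k$. It says that a convex rule for $m$ candidates has no NCNE unless it is a truncated Borda rule
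\[
B_r=(r-1,r-2,\ldots,1,0,\ldots,0)
\]
with $m\ge 2r$. They construct an NCNE for such a rule when $r$ divides $m$. Apart from plurality, $r=2$, the other values of $m$ are left undecided there. They also ask whether their results can be adapted to other distributions, and whether any concave rule has an NCNE.

We answer these questions for convex and concave rules. Our main result (Theorem~\ref{classification}) is that, for a convex rule $s$ other than Borda,
\begin{itemize}
\item some atomless distribution admits an equilibrium if and only if $s=B_r$ with $m=2r$ or $m\ge 3r-1$;
\item some atomless distribution with full support admits an equilibrium if and only if the uniform distribution does, and this happens if and only if $s=B_r$ with $m=2r+\alpha(r-1)+\beta r$ for integers $\alpha,\beta\ge 0$.
\end{itemize}
For instance, with uniform voters the rule $(2,1,0,\ldots,0)$ has an NCNE for six candidates and for eight or more, while for seven candidates no atomless distribution gives it an equilibrium. The exclusion of atoms is necessary (Example~\ref{atoms}).

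The proof in \cite{cms} uses the fact that, with uniform voters, a candidate's score is piecewise linear in her position. In its place we use an identity valid for every distribution (Proposition~\ref{identity}). Move each candidate, one at a time, up to her left neighbour and up to her right neighbour, and add all the gains. The sum telescopes, and for a convex rule it is nonnegative. In an equilibrium all these gains must therefore vanish, and the resulting equations determine the rule.

For concave rules we show that there are no NCNE under any atomless distribution with full support (Theorem~\ref{concave}).

Section~\ref{model} sets up the model and Section~\ref{prelim} gives a formula for the scores. The nonexistence theorems are proved in Section~\ref{no}, and the matching equilibria are constructed in Section~\ref{yes}. Section~\ref{class} assembles the classification and examines the role of the distribution. Earlier work is discussed in Section~\ref{lit}, and remaining questions in Section~\ref{concl}.

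\section{The model}
\label{model}

A unit mass of voters has ideal positions in $[0,1]$ with distribution function $F$. Except in Example~\ref{atoms}, the distribution is \emph{atomless}, that is, $F$ is continuous on $\mathbb R$. It has \emph{full support} if $F$ is strictly increasing on $[0,1]$. We put $F(-\infty)=0$, $F(+\infty)=1$ and
\[
\Phi(t,y)=F\left(\frac{t+y}{2}\right).
\]

There are $m\ge2$ candidates, and a profile $x\in[0,1]^m$ lists their positions. We always number them so that $x_1\le\cdots\le x_m$. The candidates at one position form a \emph{cluster}. Each voter ranks the candidates by distance from her ideal position and breaks ties uniformly at random.

A scoring rule is a vector $s$ with $s_1\ge\cdots\ge s_m$ and $s_1>s_m$. The score $v_i(x)$ is the expected number of points that candidate $i$ receives from the electorate, so $\sum_i v_i(x)=\sum_k s_k$. Increasing affine transformations of $s$ do not affect the game. We therefore take $s_m=0$ and identify proportional vectors. Put $d_m=0$ and
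\[
d_k=s_k-s_{k+1},\qquad e_k=d_k-d_{k+1}\qquad(1\le k\le m-1).
\]
The rule is \emph{convex} if $d_1\ge\cdots\ge d_{m-1}$, or equivalently if all $e_k\ge0$. It is \emph{concave} if $d_1\le\cdots\le d_{m-1}$. For $2\le r\le m$, the rule $B_r$ has $d_k=1$ for $k<r$ and $d_k=0$ otherwise. Thus $B_2$ is plurality and $B_m$ is Borda.

\begin{defn}
Let $v_i(t,x_{-i})$ be the score of candidate $i$ after she alone moves to $t$. The profile $x$ is an \emph{equilibrium} if $v_i(t,x_{-i})\le v_i(x)$ for all $i$ and all $t\in[0,1]$. An equilibrium is a CNE if $x_1=x_m$, and an NCNE otherwise.
\end{defn}

For comparison we record the theorem to be strengthened. Our proofs do not rely on it.

\begin{thm}[{\cite[Theorem 4.3 and Example 5.8]{cms}}]
\label{old}
Let $F$ be uniform. A convex rule with an NCNE equals $B_r$ for some $r$ with $2r\le m$. If $r<m$ and $r$ divides $m$, then $B_r$ has an NCNE.
\end{thm}

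The reflection $z\mapsto1-z$ of voters and candidates preserves equilibria. Hence every statement below has a mirror image, which we use without separate proof.

\section{Preliminaries}
\label{prelim}

Fix a candidate and let $y_1\le\cdots\le y_{m-1}$ be the positions of her opponents. Set $y_l=-\infty$ for $l\le0$ and $y_l=+\infty$ for $l\ge m$. A \emph{slot} is a pair $(j,t)$ with $0\le j\le m-1$, $t\in[0,1]$ and $y_j\le t\le y_{j+1}$. Its \emph{value} is
\begin{equation}
\label{slot}
V_j(t;y)=\sum_{k=1}^{m-1}d_k\bigl[\Phi(t,y_{j+k})-\Phi(t,y_{j+1-k})\bigr],
\end{equation}
which is continuous in $t$. One may think of the candidate as standing at $t$ and being regarded as lying to the right of exactly $j$ opponents.

\begin{lemma}
\label{score}
Suppose that $j$ opponents are strictly to the left of $t$ and $c\ge0$ opponents are at $t$. Let $h(z)$ be the number of opponents strictly closer to $z$ than $t$ is. Then for $0\le l\le c$,
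\begin{equation}
\label{integral}
V_{j+l}(t;y)=\int_{z<t}s_{h(z)+1+l}\,dF(z)+\int_{z>t}s_{h(z)+1+c-l}\,dF(z).
\end{equation}
The candidate's score at $t$ is the average of these $c+1$ values.
\end{lemma}

\begin{proof}
Finitely many voters may be ignored. A voter $z$ contributes $d_k$ to $V_{j+l}(t;y)$ when $(t+y_{j+l+1-k})/2<z<(t+y_{j+l+k})/2$. For $z>t$ this is equivalent to $k>h(z)+c-l$, and for $z<t$ to $k>h(z)+l$. Since $\sum_{k\ge\nu}d_k=s_\nu$, we obtain \eqref{integral}. The last assertion holds because the voter gives the candidate each of the ranks $h(z)+1,\ldots,h(z)+1+c$ with equal probability.
\end{proof}

Given a profile $x$, set $x_l=-\infty$ for $l\le0$ and $x_l=+\infty$ for $l>m$. For $1\le i\le m$ and any integer $l$, write $p_{i,l}=\Phi(x_i,x_l)$. These numbers are nondecreasing in each index, $p_{i,l}=p_{l,i}$ when both are defined, and $p_{i,i}=F(x_i)$. For $t\in[x_{i-1},x_{i+1}]\cap[0,1]$ let
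\begin{equation}
\label{U}
U_i(t)=V_{i-1}(t;x_{-i})=\sum_{k=1}^{m-1}d_k\bigl[\Phi(t,x_{i+k})-\Phi(t,x_{i-k})\bigr],\qquad u_i=U_i(x_i).
\end{equation}
By Lemma~\ref{score}, $v_i(x)$ is the average of the numbers $u_l$ over the cluster of $i$. Finally, let $M_i$ be the supremum of $v_i(t,x_{-i})$ over $t\in[0,1]\setminus\{x_1,\ldots,x_m\}$.

The next lemma removes ties from the analysis of convex rules. The underlying comparison between a tie and the two ways of leaving it comes from the proof of Theorem~\ref{old} in \cite{cms}.

\begin{lemma}
\label{criterion}
Let $s$ be convex. Then $M_i$ is the largest value of a slot of candidate $i$, and $v_i(t,x_{-i})\le M_i$ for all $t\in[0,1]$. The profile $x$ is an equilibrium if and only if $u_i=M_i$ for all $i$. In that case $v_i(x)=u_i$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{integral} is convex in $l$, so it is largest at $l=0$ or $l=c$. For $0<t<1$ these two values are the limits of the scores at $t-\epsilon$ and $t+\epsilon$ as $\epsilon\downarrow0$. For $t=0$ the expression is nondecreasing in $l$, so only the limit from the right is needed, and the case $t=1$ is symmetric. Thus no slot has value above $M_i$. As every score is an average of slot values, the first two assertions follow.

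Consequently $x$ is an equilibrium if and only if $v_i(x)=M_i$ for all $i$. The members of a cluster have the same $M_i$, each has $u_i\le M_i$, and their common score is the average of their $u_i$. This gives the rest.
\end{proof}

\section{Rules without NCNE}
\label{no}

\subsection{Convex scores}

We begin with an identity that holds for every rule and every profile.

\begin{prop}
\label{identity}
We have
\begin{multline}
\label{key}
\sum_{i=1}^{m-1}\Bigl[\bigl(U_i(x_{i+1})-u_i\bigr)+\bigl(U_{i+1}(x_i)-u_{i+1}\bigr)\Bigr]\\
=\sum_{k=1}^{m-1}e_k\bigl[(p_{1,k+1}-p_{1,1})+(p_{m,m}-p_{m-k,m})\bigr].
\end{multline}
\end{prop}

\begin{proof}
Put $\delta^i_l=p_{i+1,l}-p_{i,l}$. This is nonnegative, and it is zero unless $1\le l\le m$. By \eqref{U},
\begin{align}
U_i(x_{i+1})-u_i&=\sum_k d_k(\delta^i_{i+k}-\delta^i_{i-k}),\label{right}\\
U_{i+1}(x_i)-u_{i+1}&=\sum_k d_k(\delta^i_{i+1-k}-\delta^i_{i+1+k}).\label{left}
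\end{align}
Summation by parts shows that these add up to
\[
d_1(\delta^i_i+\delta^i_{i+1})-\sum_k e_k(\delta^i_{i-k}+\delta^i_{i+1+k}).
\]
Now sum over $i$. The terms $\delta^i_i+\delta^i_{i+1}=p_{i+1,i+1}-p_{i,i}$ add up to $p_{m,m}-p_{1,1}$. For fixed $k$, the symmetry of $p$ gives
\begin{align*}
\sum_{i=1}^{m-1}(\delta^i_{i-k}+\delta^i_{i+1+k})
&=\sum_{l=1}^{m-1-k}\bigl[(p_{l,l+k+1}-p_{l,l+k})+(p_{l+1,l+k+1}-p_{l,l+k+1})\bigr]\\
&=p_{m-k,m}-p_{1,k+1}.
\end{align*}
Since $d_1=\sum_k e_k$, this proves \eqref{key}.
\end{proof}

In the next four lemmas $s$ is convex and $x$ is an equilibrium. We let $n$ be the largest index with $d_n>0$ and put $r=n+1$. Note that $e_n>0$.

\begin{lemma}
\label{tight}
For $1\le i<m$ we have $U_i(x_{i+1})=u_i$ and $U_{i+1}(x_i)=u_{i+1}$. Moreover, $p_{1,r}=p_{1,1}$.
\end{lemma}

\begin{proof}
Each difference on the left of \eqref{key} is nonpositive by Lemma~\ref{criterion}. On the right, each $e_k$ and each difference is nonnegative. So all terms vanish, including the term $k=n$ on the right.
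\end{proof}

\begin{lemma}
\label{flat}
\begin{enumerate}
\item[(a)] If $1\le i<m$ and $F(x_i)=F(x_{i+1})$, then $u_i=u_{i+1}$.
\item[(b)] If $1<i<m$, $F(x_{i-1})=F(x_{i+1})$ and $e_k>0$, then
\[
p_{i,i+k}=p_{i,i+k+1}\qquad\text{and}\qquad p_{i,i-k}=p_{i,i-k-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For candidate $i$, the slot $(i,x_{i+1})$ has value $u_{i+1}-d_1(p_{i+1,i+1}-p_{i+1,i})=u_{i+1}$. Hence $u_i\ge u_{i+1}$. The reverse inequality is the mirror image.

(b) By Lemma~\ref{tight}, for $\nu=-1,0,1$ we have
\[
u_{i+\nu}=U_{i+\nu}(x_i)=\sum_k d_k(p_{i,i+\nu+k}-p_{i,i+\nu-k}).
\]
For $k\ge0$ put $w_k=(p_{i,i+k+1}-p_{i,i+k})+(p_{i,i-k}-p_{i,i-k-1})$, a sum of two nonnegative terms. The hypothesis gives $w_0=0$. Using (a), we get
\[
0=u_{i-1}-2u_i+u_{i+1}=\sum_{k=1}^{m-1}d_k(w_k-w_{k-1})=\sum_{k=1}^{m-1}e_kw_k.
\]
Therefore $w_k=0$ whenever $e_k>0$.
\end{proof}

\begin{lemma}
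\label{ends}
The rule is $B_r$, and there is $\mu>0$ such that
\[
F(x_1)=\cdots=F(x_r)=\mu,\qquad F(x_{m-r+1})=\cdots=F(x_m)=1-\mu.
\]
With the normalisation $d_1=1$, we have $u_i\ge n\mu$ for all $i$, with equality if $i\le r$ or $i>m-r$.
\end{lemma}

\begin{proof}
Put $\mu=F(x_1)$. We show by induction that $p_{i,r}=\mu$ for $1\le i\le r$. The case $i=1$ is part of Lemma~\ref{tight}. Suppose that $p_{i,r}=\mu$ and $i<r$. For $1\le l\le i$,
\[
\mu\le p_{i,l}\le p_{i+1,l}\le p_{r,i}=\mu,
\]
so $\delta^i_l=0$. Since \eqref{right} vanishes, $\sum_kd_k\delta^i_{i+k}=0$. As $d_{r-i}>0$, it follows that $\delta^i_r=0$, which completes the induction. In particular $F(x_r)=\mu$.

Now $u_1=\sum_kd_kp_{1,1+k}=s_1\mu$, and $u_1=\cdots=u_r$ by Lemma~\ref{flat}(a). For any candidate the slot $(0,x_1)$ has value at least $s_1\mu$, so all $u_i\ge s_1\mu$. The mirror statements hold with $\mu'=1-F(x_m)$. Then $s_1\mu=\min_iu_i=s_1\mu'$, so $\mu'=\mu$. The support of the distribution is infinite, and candidate 1 earns a positive score at any unoccupied point of it. Hence $\mu>0$.

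Finally, let $1\le k\le r-2$ and $i=k+1$. Then $F(x_{i-1})=F(x_{i+1})$, whereas $p_{i,i-k}=\mu$ and $p_{i,i-k-1}=0$. By Lemma~\ref{flat}(b), $e_k=0$. Thus $d_1=\cdots=d_n$.
\end{proof}

From now on we normalise $s$ to be $B_r$, so that the candidates' scores add up to $nr/2$.

\begin{lemma}
\label{second}
If $2r\le m$, then $\mu\le r/(2m)$ and
\[
p_{r,r+1}=p_{r,2r-1}=2\mu,\qquad p_{m-r+1,m-r}=p_{m-r+1,m-2r+2}=1-2\mu.
\]
If in addition $F$ has full support, then $x_1=\cdots=x_r$, $x_{r+1}=\cdots=x_{2r-1}$ and $F(x_{r+1})=3\mu$.
\end{lemma}

\begin{proof}
The bound on $\mu$ follows from $mn\mu\le\sum_iu_i=nr/2$. Next,
\[
n\mu=u_2=U_2(x_1)=(n-1)\mu+p_{1,r+1}-\mu,
\]
so $p_{1,r+1}=2\mu$. For $1\le i\le n$ we have $\delta^i_l=0$ whenever $l\le i$. Since \eqref{left} vanishes, $\delta^i_{i+r}=0$, that is, $p_{i,i+r}=p_{i+1,i+r}$. For $2\le i\le n$, Lemma~\ref{flat}(b) with $k=n$ gives $p_{i,i+n}=p_{i,i+r}$. Applying these two equalities alternately, we obtain
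\[
2\mu=p_{1,r+1}=p_{2,r+1}=\cdots=p_{r,2r-1}.
\]
The number $p_{r,r+1}$ lies between $p_{1,r+1}$ and $p_{r,2r-1}$, so it also equals $2\mu$. The equalities with $1-2\mu$ are the mirror images.

If $F$ has full support, equal values of $F$ on $[0,1]$ have equal arguments, which gives the stated coincidences of positions. Then $n\mu=u_r=U_r(x_{r+1})=n(F(x_{r+1})-2\mu)$.
\end{proof}

These lemmas yield the necessity half of our classification.

\begin{thm}
\label{necessity}
Let $F$ be atomless, let $s$ be convex and let $x$ be an equilibrium. Then $s=B_r$ for some $r$, and one of the following holds:
\begin{enumerate}
\item[(a)] $r=m$ and $F(x_i)=1/2$ for all $i$;
\item[(b)] $x$ is an NCNE, and $m=2r$ or $m\ge3r-1$.
\end{enumerate}
If $F$ has full support, then in case (b)
\begin{equation}
\label{semigroup}
m=2r+\alpha(r-1)+\beta r\quad\text{for some integers }\alpha,\beta\ge0.
\end{equation}
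\end{thm}

\begin{proof}
By Lemma~\ref{ends}, $s=B_r$. If $2r>m$, the first $r$ and the last $r$ candidates overlap. Hence $\mu=1-\mu$, every $F(x_i)$ equals $1/2$, and every $u_i$ equals $n/2$. Adding the scores gives $m=r$, which is case (a).

Let $2r\le m$. As $p_{r,r+1}=2\mu>p_{r,r}$, the equilibrium is nonconvergent. Suppose that $m\le3r-2$. Then $m-2r+2\le r$ and $m-r+1\le2r-1$, so Lemma~\ref{second} gives
\[
1-2\mu=p_{m-2r+2,m-r+1}\le p_{r,2r-1}=2\mu.
\]
Thus $1/4\le\mu\le r/(2m)$, and $m=2r$. This proves (b).

Now let $F$ have full support. Call $l\in\{1,\ldots,m-1\}$ a \emph{break} if $x_l<x_{l+1}$. No break is smaller than $r$. Let $l>r$ be a break and put $i=l-n$, so that $1<i<m$. We have $p_{i,i+n}<p_{i,i+n+1}$, and so $x_{i-1}<x_{i+1}$ by Lemma~\ref{flat}(b). Hence $i-1=l-r$ or $i=l-(r-1)$ is a break. By induction, every break has the form $r+\alpha(r-1)+\beta r$ with $\alpha,\beta\ge0$. Finally, $m-r$ is a break, because $p_{m-r+1,m-r}=1-2\mu<F(x_{m-r+1})$.
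\end{proof}

\begin{examp}
\label{borda}
Every profile as in (a) is an equilibrium for Borda. Indeed, a candidate's Borda score is the sum, over her opponents, of the share of voters who rank her above that opponent. Against an opponent at a median this share is at most $1/2$, with equality if she is at a median too. So the equilibria of Borda are exactly the profiles in which all candidates stand at medians.
\end{examp}

\subsection{Concave scores}

For uniform voters, \cite[Theorem 4.7]{cms} shows that in an NCNE of a concave rule one of the two end clusters would contain more than half of the candidates. We use the same two deviations as that proof. Multiplying the resulting inequalities before estimating them makes the sizes of the clusters cancel.

\begin{thm}
\label{concave}
If $F$ is atomless and has full support, then no concave rule has an NCNE.
\end{thm}

\begin{proof}
Suppose that $x$ is an NCNE, with $a$ candidates at $x_1$ and $b$ candidates at $x_m$. Then $a+b\le m$. If $a=1$, the score $U_1(t)=\sum_kd_k\Phi(t,x_{1+k})$ of candidate 1 is strictly increasing on $[x_1,x_2)$, which is impossible. So $a\ge2$, and likewise $b\ge2$. For $2\le l\le m$ put
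\[
P_l=\sum_{k=1}^{l}(s_k-s_l)=\sum_{k=1}^{l-1}kd_k,\qquad
R_l=\sum_{k=m-l+1}^{m}(s_{m-l+1}-s_k)=\sum_{k=1}^{l-1}kd_{m-k}.
\]
Concavity gives $d_{m-1}>0$, so $R_l>0$. Let $\gamma=p_{1,m}$, and note that $F(x_1)<\gamma<F(x_m)$.

Let candidate 1 move to $x_1+\epsilon$ and let $\epsilon\downarrow0$. By Lemma~\ref{score}, she loses $P_a/a$ points per voter to the left of $x_1$. She loses nothing from the other voters, and she gains $R_a/a$ points per voter to the right of $(x_1+x_m)/2$. This move and its mirror image give
\[
F(x_1)P_a\ge(1-\gamma)R_a>0,\qquad(1-F(x_m))P_b\ge\gamma R_b>0.
\]
Multiplying, we find $P_aP_b>R_aR_b$. But $d_1\le\cdots\le d_{m-1}$ and $a+b\le m$, so
\[
P_aP_b\le\binom a2\binom b2d_{a-1}d_{b-1}\le\binom a2\binom b2d_{m-b+1}d_{m-a+1}\le R_aR_b,
\]
a contradiction.
\end{proof}

The hypothesis of full support cannot be dropped. Borda is concave, and by Example~\ref{borda} it has NCNE whenever the median is not unique.

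\section{Rules with NCNE}
\label{yes}

We now show that every case left open by Theorem~\ref{necessity} occurs. Throughout this section $s=B_r$, $n=r-1$ and $m\ge2r$.

\subsection{Uniform electorates}

For uniform voters the equilibria form a convex polytope, possibly empty, cut out by $O(m)$ linear conditions. For $r=2$ this is the classical description of plurality equilibria \cite{eatonlipsey,denzau}.

\begin{thm}
\label{uniform}
Let $F$ be uniform. A profile $x$ is an equilibrium for $B_r$ if and only if, for some $\mu>0$, the following conditions hold:
\begin{enumerate}
\item[(a)] $x_1=\cdots=x_r=\mu$, $x_{r+1}=\cdots=x_{2r-1}=3\mu$, and $x_{m+1-i}=1-x_i$ for $1\le i\le2r-1$;
\item[(b)] $x_{i+n}-x_i\le x_i-x_{i-r}$ and $x_i-x_{i-n}\le x_{i+r}-x_i$ for $r<i\le m-r$;
\item[(c)] $E_l:=\frac12\sum_{k=1}^n(x_{l+k}-x_{l+1-k})\le n\mu$ for $r\le l\le m-r$;
\item[(d)] $\frac12\sum_{k=1}^n(x_{i+k}-x_{i-k})\ge n\mu$ for $r<i\le m-r$.
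\end{enumerate}
\end{thm}

\begin{proof}
Condition (a) is necessary by Lemmas~\ref{ends} and~\ref{second}, so we assume it. For $i\le r$, formula \eqref{U} gives
\[
u_i=(r-i)\mu+(i-1)2\mu-(i-1)\mu=n\mu,
\]
and likewise $u_i=n\mu$ for $i>m-r$. For the remaining $i$, the left-hand side of (d) is $u_i$.

Fix a candidate $i$ and let $y=x_{-i}$. For $n\le j\le m-r$, the slot value
\[
V_j=\frac12\sum_{k=1}^n(y_{j+k}-y_{j+1-k})
\]
does not depend on $t$. For $r\le l\le m-r$ it follows that
\begin{equation}
\label{far}
V_{l-1}=E_l\qquad\text{if }i\le r\text{ or }l\ge i+n.
\end{equation}
If $r\le i\le j\le m-r$ and $j<i+n$, then
\begin{equation}
\label{near}
2(V_j-V_{j-1})=y_{j+n}-2y_j+y_{j-n}=x_{j+1+n}-2x_{j+1}+x_{j+1-r}.
\end{equation}

Suppose that $x$ is an equilibrium. Then (d) follows from Lemma~\ref{ends}, and (c) from \eqref{far} with $i=1$. For $r\le i<m-r$ we have $V_i\le u_i=V_{i-1}$. By \eqref{near} with $j=i$, this is the first inequality of (b) at the index $i+1$. The second is its mirror image.

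Conversely, assume (b)--(d), so that all $u_i\ge n\mu$. By Lemma~\ref{criterion}, it suffices to show that candidate $i$ earns at most $u_i$ at any unoccupied point $t$. If $t<\mu$ she earns $n(t+\mu)/2\le n\mu$, and the case $t>1-\mu$ is symmetric. Otherwise $x_l<t<x_{l+1}$ with $r\le l\le m-r$. By reflection we may assume that $i\le l$, so she earns $V_{l-1}$. If \eqref{far} applies, this is at most $n\mu$ by (c). If not, then $r<i\le l<i+n$, and \eqref{near} and (b) give $V_{l-1}\le\cdots\le V_{i-1}=u_i$.
\end{proof}

\begin{cor}
\label{clusters}
Let $F$ be uniform, $q\ge2$ and $\mu=1/(2q)$. Place clusters at $\mu,3\mu,\ldots,(2q-1)\mu$, the first and last of size $r$ and each of the others of size $r-1$ or $r$. This profile is an NCNE for $B_r$. In particular, $B_r$ has an NCNE whenever \eqref{semigroup} holds.
\end{cor}

\begin{proof}
Condition (a) is clear. As all clusters have size $n$ or $r$, we have $x_{i+n}-x_i\le2\mu$ and $x_{i+r}-x_i\ge2\mu$ whenever the indices lie in $\{1,\ldots,m\}$. This gives (b). It also gives (c) and (d), since their sums can be rewritten as $\sum_k(x_{l+k}-x_{l+k-n})$ and $\sum_k(x_{i+k}-x_{i+k-r})$.
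\end{proof}

When all clusters have size $r$, this is the equilibrium of \cite[Example 5.8]{cms}.

\subsection{Electorates with gaps}

Once the issue space may contain intervals without voters, the restriction \eqref{semigroup} disappears.

\begin{thm}
\label{gaps}
If $m\ge3r-1$, there is a distribution with piecewise constant density for which $B_r$ has an NCNE.
\end{thm}

\begin{proof}
Write $m=2r+n+j+Lr$ with $0\le j\le n$ and $L\ge0$. If $j=0$ or $j=n$, Corollary~\ref{clusters} applies. So let $1\le j\le n-1$ and put
\[
a=j-1,\qquad b=n+j-1,\qquad\mu=2n-1.
\]
We shall use the identities
\begin{equation}
\label{abmu}
b-a=n,\qquad ja+(n-j)b=n(n-1),\qquad(2n-j)b-(n-j)a=n\mu.
\end{equation}

Rescaling the issue space or the total mass of voters does not affect equilibria. We take the issue space $[-7,7+2L]$ and give each interval $[z,z']$ the mass $H(z')-H(z)$. Here $H$ is continuous, linear between consecutive integers, odd on $[-7,7]$, of slope $\mu$ on $[7,7+2L]$, and has the values
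\[
\begin{array}{c|cccccccc}
z&0&1&2&3&4&5&6&7\\\hline
H(z)&0&a&b&2b&2b&2b&2b+\mu&2b+2\mu
\end{array}
\]
Place $n-j$ candidates at $0$ and $j$ candidates at each of $\pm2$. Place $r$ candidates at $-6$ and at each point $6+2l$ with $0\le l\le L$, and call these candidates \emph{outer}. We claim that
\begin{equation}
\label{bounds}
M_i\le\begin{cases}
n\mu&\text{if $i$ is outer},\\
n\mu+b&\text{if }x_i=\pm2,\\
n\mu+a+b&\text{if }x_i=0.
\end{cases}
\end{equation}

By \eqref{slot}, the score at an unoccupied point $t$ depends only on the $n$ nearest opponents on each side. Whoever moves, at least $n$ opponents remain in each outer cluster. So if $|t|>6$, the mover receives $n$ points from a mass of at most $\mu$ and nothing from other voters. If $|t|<6$, the clusters beyond $6$ play no part, and by symmetry we may take $t\in(0,2)\cup(2,6)$.

Write $H_y=H((t+y)/2)$. An outer candidate moving to $t$ earns
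\[
S(t)=\begin{cases}
jH_2+(n-j)H_6-(n-j)H_0-jH_{-2}&\text{on }(0,2),\\
nH_6-jH_2-(n-j)H_0&\text{on }(2,6).
\end{cases}
\]
A candidate coming from $-2$, $2$ or $0$ earns $S(t)$ plus a correction for her own absence from that cluster. All these expressions are linear between consecutive even integers. The tables list the corrections, and the values at even integers computed with \eqref{abmu}.
\[
\begin{array}{l|c|cc}
\text{on }(0,2)&&t=0&t=2\\\hline
\text{outer}&S&n\mu-n&n\mu\\
\text{from }-2&H_{-2}-H_{-6}&b+n&b\\
\text{from }2&H_6-H_2&b+n&b\\
\text{from }0&H_0-H_{-6}&a+b+n&a+b
\end{array}
\]
\[
\begin{array}{l|c|ccc}
\text{on }(2,6)&&t=2&t=4&t=6\\\hline
\text{outer}&S&n\mu&(n-j)b&n\mu\\
\text{from }-2&0&0&0&0\\
\text{from }2&H_2-H_{-2}&b&b+n&b\\
\text{from }0&H_0-H_{-2}&a&n&b
\end{array}
\]
Since $(n-j)b\le n(n-1)\le n\mu-n$, the claim \eqref{bounds} follows.

The bounds in \eqref{bounds}, summed over all candidates, give
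\begin{align*}
mn\mu+(n+j)b+(n-j)a&=(2+L)rn\mu+n\bigl[(n+j)(\mu+1)+2a\bigr]\\
&=(2+L)rn\mu+2nrb=\frac{nr}{2}\,(4b+4\mu+2L\mu).
\end{align*}
The last factor is the total mass of voters, so this number is $\sum_iv_i(x)$. By Lemma~\ref{criterion}, $v_i(x)\le M_i$ for each $i$. Hence $v_i(x)=M_i$ for all $i$, and $x$ is an equilibrium.
\end{proof}

\section{The classification and the role of the distribution}
\label{class}

\begin{thm}
\label{classification}
Let $s$ be a convex rule for $m$ candidates, other than Borda.
\begin{enumerate}
\item[(a)] The rule has an equilibrium for some atomless distribution if and only if $s=B_r$ with $m=2r$ or $m\ge3r-1$.
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $s$ has an equilibrium for some atomless distribution with full support;
\item[(ii)] $s$ has an equilibrium for the uniform distribution;
\item[(iii)] $s=B_r$ and $m=2r+\alpha(r-1)+\beta r$ for some integers $\alpha,\beta\ge0$.
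\end{enumerate}
\end{enumerate}
All these equilibria are nonconvergent.
\end{thm}

\begin{proof}
Combine Theorem~\ref{necessity}, Corollary~\ref{clusters} and Theorem~\ref{gaps}.
\end{proof}

\begin{examp}
The condition on $m$ in (iii) says that $k(r-1)\le m-2r\le kr$ for some integer $k\ge0$. It holds for all $m\ge r^2-r+2$ and fails for $m=r^2-r+1$. For the rule $(3,2,1,0,\ldots,0)$, uniform voters admit an NCNE exactly when $m=8,11,12$ or $m\ge14$. For $m=9,10$ no atomless distribution admits an equilibrium. For $m=13$ some do, but none of them has full support.
\end{examp}

With atoms, Theorem~\ref{necessity} fails.

\begin{examp}
\label{atoms}
Let $m$ be even and let $s$ be any convex rule. Put half of the voters and half of the candidates at each of $0$ and $1$. Each candidate earns $\bar s=\frac1m\sum_ks_k$. By convexity, $\sigma=(s_{m/2}+s_{m/2+1})/2$ is at most $\bar s$. A move into $(0,1)$ earns $\sigma$, and a move to the other endpoint earns $(m\bar s+2\sigma)/(m+2)$. So the profile is an NCNE.
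\end{examp}

Theorem~\ref{classification}(b) says that no atomless distribution with full support admits equilibria for more convex rules than the uniform one. Most admit them for far fewer. In the next statement, the space $\mathcal F$ of atomless distribution functions with full support carries the topology of uniform convergence. It is the group of increasing homeomorphisms of $[0,1]$, a Baire space on which inversion is a homeomorphism.

\begin{cor}
\label{generic}
For every $m$, Borda is the only convex rule with an equilibrium in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ has a density $f$ that is strictly increasing on $[0,z_0]$ and strictly decreasing on $[z_0,1]$, for some $z_0\in[0,1]$;
\item[(b)] $F\in\mathcal F$ lies outside a certain meagre subset, which does not depend on $m$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that another convex rule has an equilibrium $x$. Then the rule is $B_r$ with $2r\le m$, and Lemma~\ref{second} applies.

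(a) The two halves of $[x_r,x_{r+1}]$ have the same mass $\mu$, so $x_r<z_0<x_{r+1}$. Likewise $x_{m-r}<z_0<x_{m-r+1}$, and hence $m=2r$. Thus $U_r(t)=n[\Phi(t,x_m)-\Phi(t,x_1)]$ on $[x_1,x_m]$. This is an indefinite integral of a positive multiple of $f((t+x_m)/2)-f((t+x_1)/2)$. The latter is positive while both arguments are to the left of $z_0$, strictly decreasing while they are on opposite sides of $z_0$, and negative afterwards. So $U_r$ cannot attain its maximum at both $x_1$ and $x_m$, contrary to Lemmas~\ref{criterion} and~\ref{tight}.

(b) By Lemma~\ref{second} and its mirror image, the quantile function $Q=F^{-1}$ satisfies
\begin{equation}
\label{quantile}
\begin{aligned}
Q(\mu)-2Q(2\mu)+Q(3\mu)&=0,\\
Q(1-\mu)-2Q(1-2\mu)+Q(1-3\mu)&=0
\end{aligned}
\end{equation}
for some $\mu\in(0,1/4]$. For each integer $N\ge4$, the set of $Q\in\mathcal F$ for which \eqref{quantile} has a solution $\mu\in[1/N,1/4]$ is closed, by compactness. It remains to show that its interior is empty.

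Bernstein approximation shows that the polynomials in $\mathcal F$ with positive derivative on $[0,1]$ are dense. Take such a polynomial and add $z(1-z)(\epsilon+\eta(1-2z))$, which keeps it in $\mathcal F$ for small $\epsilon,\eta$. The left-hand sides of \eqref{quantile} change by $\mu^2(-2\epsilon\pm(24\mu-6)\eta)$. For each $\mu<1/4$, exactly one pair $(\epsilon,\eta)$ makes both vanish, and it depends smoothly on $\mu$. For $\mu=1/4$ such pairs lie on a line. Together they form a null set in the plane, so there are arbitrarily small perturbations for which \eqref{quantile} has no solution.
\end{proof}

\section{Related literature}
\label{lit}

The closest work is \cite{cms}, from which we take the model and the questions. Its journal version is \cite{cs17}. In their later paper on best-worst rules, which also assumes uniform voters, Cahan and Slinko \cite{bestworst} describe \cite{cs17} as characterising the convex rules that have equilibria as truncated variants of Borda. The note \cite{cms18} returns to weakly concave rules. We have not been able to consult the texts of \cite{cs17} and \cite{cms18}. Our detailed comparisons therefore refer to \cite{cms}, and we cannot exclude some overlap with those two papers in the uniform case. We know of no earlier classification of convex or concave rules for general distributions.

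Much more is known about plurality. Its equilibria for uniform voters were described by Eaton and Lipsey \cite{eatonlipsey} and Denzau, Kats and Slutsky \cite{denzau}. Eaton and Lipsey also found that single-peaked densities obstruct equilibria with more than two competitors, and Osborne \cite{osborne} proved nonexistence for almost all distributions in closely related models. Fournier \cite{fournier} gives densities arbitrarily close to the uniform one with no equilibrium for three or more players. He also shows that an equilibrium with four players requires equally spaced quartiles, which is the case $\mu=1/4$ of \eqref{quantile}. Corollary~\ref{generic} carries these phenomena over to all convex rules.

Other variants of the game have been studied more recently. Karpov, Lev and Obraztsova \cite{klo} treat several voting rules when candidates care only about winning. Frongillo, Hsu, Monroe and Thilagar \cite{fhmt} obtain plurality equilibria for many candidates when the voters have finitely many ideal positions, a setting that Example~\ref{atoms} shows to be quite different from ours.

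\section{Conclusion}
\label{concl}

The special status of truncated Borda rules among convex rules does not come from the uniform distribution. It holds for every atomless electorate, and the distribution affects only which of these rules have equilibria for a given number of candidates. We have found exactly which pairs $(r,m)$ can occur, both with and without full support. Under full support, concave rules have only the convergent equilibria found by Cox.

Two problems remain. For a prescribed nonuniform distribution we have the criterion of Lemma~\ref{criterion} and strong necessary conditions, but no description of the equilibria as explicit as Theorem~\ref{uniform}. For rules that are neither convex nor concave, a classification is still missing. Proposition~\ref{identity} holds for them as well, but its right-hand side no longer has a definite sign.

\end{document}
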